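\documentclass[leqno,12pt,twoside]{amsart}
\usepackage{geometry}
\usepackage{times}
\usepackage{amsmath, amssymb}
\usepackage{enumitem}

\def\C{\mathbb{C}}
\def\P{\mathbb{P}}
\def\Q{\mathbb{Q}}
\def\BB{\mathcal{B}}
\def\FF{\mathcal{F}}
\def\OO{\mathcal{O}}
\def\TT{\mathcal{T}}
\def\Db{\mathrm{D}^{\mathrm{b}}}
\def\eps{\varepsilon}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\cok}{cok}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rk}{rk}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Con}[Thm]{Conjecture}
\newtheorem*{MainThm}{Theorem \ref{thm:main}}

\begin{document}

\title[A Reider-type theorem on threefolds]{Tilt-stability and Fujita's conjecture:
A short proof of the Reider-type theorem on threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Bogomolov-Gieseker inequality, tilt-stability, adjoint line bundles,
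Fujita conjecture}

\begin{abstract}
Bayer, Bertram, Macr\`i and Toda deduced a Reider-type theorem for threefolds from a
conjectural inequality for tilt-semistable complexes. We give a short proof of their
theorem, with the same constants, that starts from the definition of tilt-stability and
uses neither wall-crossing nor derived duals. It also shows that their hypothesis on
divisor classes is needed only for surfaces.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

Bayer, Macr\`i and Toda \cite{BMT} proposed an upper bound for the third Chern character
of a tilt-semistable complex on a threefold; we recall it as Conjecture \ref{con:BG}.
Together with Bertram, they showed in \cite[Theorem 4.1]{BBMT} that it implies an analogue
of Reider's theorem \cite{Reider} in dimension three. The purpose of this paper is to give
a simpler proof of that result:

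\begin{MainThm}
Let $L$ be an ample line bundle on a smooth complex projective threefold $X$, and suppose
that $(X,L)$ satisfies Conjecture \ref{con:BG}. Let $\alpha$ be a positive integer such that
\begin{enumerate}[label={\textup{(\Alph*)}}]
\item $L^3>49\alpha$;
\item $L^2.D\ge 7\alpha$ for every integral divisor class $D$ with $L^2.D>0$ and
$L.D^2<\alpha$;
\item $L.C\ge 3\alpha$ for every curve $C\subset X$.
\end{enumerate}
Then $H^1(X,K_X\otimes L\otimes I_Z)=0$ for every zero-dimensional subscheme $Z\subset X$
of length $\alpha$. The same holds with \textup{(B)} replaced by
\begin{enumerate}
\item[\textup{(B$'$)}] $L^2.S\ge 7\alpha$ for every surface $S\subset X$.
\end{enumerate}
\end{MainThm}

The last sentence is a small strengthening of \cite{BBMT}, as (A) and (B) imply (B$'$).
Taking for $L$ a power of an ample line bundle, and $\alpha=1$ or $2$, one recovers
\cite[Corollary 1.1]{BBMT}:

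\begin{Cor}\label{cor:Fujita}
Suppose that $M$ is ample and that $(X,M)$ satisfies Conjecture \ref{con:BG}. Then
$K_X\otimes M^{\otimes m}$ is globally generated if $m\ge4$, or if $m=3$ and $M^3\ge2$. It
is very ample if $m\ge6$.
\end{Cor}

Under the same hypothesis, our argument gives the very ampleness of
$K_X\otimes M^{\otimes5}$ for numerically trivial $K_X$, which is also due to \cite{BBMT};
see Proposition \ref{prop:five}.

These statements are conditional. Conjecture \ref{con:BG} is known, for example, for
$\P^3$ \cite{Macri}, for Fano threefolds of Picard rank one \cite{Li} and for abelian
threefolds \cite{BMS}, but it fails on the blow-up of $\P^3$ at a point \cite{Schmidt}.
For global generation the conjecture is not needed: $K_X\otimes M^{\otimes4}$ is generated
by a theorem of Ein and Lazarsfeld \cite{EL}, and Fujita \cite{Fujita} proved the case
$\alpha=1$ of the theorem from (B$'$), (C) and $L^3\ge51$. A proof of Fujita's freeness
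conjecture in all dimensions has recently been announced \cite{OpenAI}. For general
$\alpha$, the only earlier proof of Theorem \ref{thm:main} that we know of is the original
one.

\subsection*{Approach}
We begin as in \cite{AB} and \cite{BBMT}. If the vanishing fails, Serre duality provides a
complex $E$ that is a non-split extension of $L\otimes I_Z$ by $\OO_X[1]$. In \cite{BBMT},
the stability parameter is varied until $E$ meets a wall, and the destabilizing subobjects
are classified there. To treat subobjects of large degree, and again to estimate $\ch_3$,
one arranges by induction on $Z$ that $E$ is self-dual, and uses the compatibility of
tilt-stability with derived duals. A deformation argument then settles the case
$L.C=3\alpha$.

We replace these steps as follows. A subobject of $E$ is an extension of a subobject of
$L$ by a subobject of $\OO_X[1]$, and each of the two pieces is easy to bound
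(Section \ref{subsec:sub}). Adding the bounds at one explicit value of the parameters
shows that only a twisted ideal sheaf $L\otimes I_W$ can destabilize $E$
(Section \ref{subsec:ext}). This moves the non-vanishing of $H^1$ to a curve $C$, whose
degree is so small that it is integral. If $g$ is its arithmetic genus, we obtain
\[
L.C-\alpha\ \le\ 2g-2-K_X.C\ <\ \tfrac23\,L.C .
\]
The first inequality is Riemann-Roch on $C$, and the second is the conjecture for
$L\otimes I_C$ (Section \ref{subsec:genus}). Together they give $L.C<3\alpha$.

Apart from two applications of the conjecture, we use only the classical
Bogomolov-Gieseker inequality, the Hodge index theorem, Serre duality, Riemann-Roch, and
the fact that the tilted category is abelian. No theorem about tilt-stability is required,
not even its openness or the existence of Harder-Narasimhan filtrations for it.

Several ingredients come from earlier work. The complex $E$, and the bounds on slopes in
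terms of ranks that underlie Section \ref{subsec:sub}, are due to Arcara and Bertram
\cite[Section 3]{AB}. On a surface whose Picard group is generated by $L$, they also
observed that an extension of $L$ by $\OO_X[1]$ can only be destabilized by lifting a
subobject of $L$ \cite[Section 4]{AB}. The plan of reducing to $L\otimes I_C$, and of
applying the conjecture to it with $B\ne\frac L2$ to gain a strict inequality, is that of
\cite{BBMT}. Sun \cite{Sun} deduced the tilt-stability of a stable sheaf from a gap in the
slopes of its subsheaves, and genus bounds were derived from the conjecture in
\cite{BMT, Macri, MS}; Section \ref{subsec:genus} is an elementary instance of both ideas.
Related analyses of objects of rank zero, by wall-crossing, appear in \cite{Toda, FT}.

\subsection*{Notation and Convention}
We fix a smooth projective threefold $X$ over $\C$ and an ample line bundle $L$, and put
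$d=L^3$. Line bundles and their first Chern classes are denoted by the same letter. For a
closed subscheme $W\subset X$ of dimension at most one, possibly empty, $L.W$ is the degree
of its one-dimensional cycle; thus $L.\ch_2(I_W)=-L.W$. Every torsion-free sheaf of rank
one on $X$ is the tensor product of a line bundle and such an ideal $I_W$.

\section{Setup}\label{sec:setup}

We recall the definitions of \cite{BMT} in the case where both parameters are multiples of
$L$. The slope of a coherent sheaf $G$ of positive rank is
\[
\mu(G)=\frac{L^2.\ch_1(G)}{d\,\rk(G)},
\]
so that $\mu(\OO_X)=0$ and $\mu(L)=1$. By \emph{the slopes} of a torsion-free sheaf we mean
the slopes of its Harder-Narasimhan factors with respect to $\mu$.

For $b\in\Q$, let $\TT_b$ be the category of coherent sheaves all of whose quotients of
positive rank have $\mu>b$. Let $\FF_b$ be the category of torsion-free sheaves all of
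whose non-zero subsheaves have $\mu\le b$. Set
\[
\BB_b=\bigl\{E\in\Db(X)\colon H^{-1}(E)\in\FF_b,\ H^0(E)\in\TT_b,\
H^i(E)=0\text{ for }i\ne-1,0\bigr\}.
\]
This is an abelian category, whose short exact sequences are the exact triangles with all
three terms in $\BB_b$ \cite{HRS}. In particular, each of them has a long exact sequence of
cohomology sheaves. For $0\le b<1$ and $\dim W\le1$, the category $\BB_b$ contains
$\OO_X[1]$, $L$, $L\otimes I_W$ and $L\otimes\OO_W$; hence $L\otimes I_W$ is a subobject of
$L$ in $\BB_b$.

Write $\ch^b=e^{-bL}\ch$. Given a real number $a>0$, define the additive functions
\[
\delta(E)=L^2.\ch_1^b(E),\qquad N(E)=L.\ch_2^b(E)-\frac{a^2d}{2}\ch_0(E).
\]
By construction $\delta\ge0$ on $\BB_b$, and a sheaf in $\TT_b$ has $\delta=0$ only if its
support has dimension at most one. The \emph{tilt-slope} of $E\in\BB_b$ is
$\nu(E)=N(E)/\delta(E)$, or $+\infty$ if $\delta(E)=0$. One calls $E$
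\emph{tilt-semistable} if $\nu(A)\le\nu(E/A)$ for all subobjects $0\ne A\subsetneq E$.

\begin{Con}[{\cite[Conjecture 1.3.1]{BMT}} for the pair $(X,L)$]\label{con:BG}
For all $a$ and $b$ as above, every tilt-semistable $E\in\BB_b$ with $\nu(E)=0$ satisfies
\begin{equation}\label{eq:BG}
\ch_3^b(E)\le\frac{a^2}{6}\,\delta(E).
\end{equation}
\end{Con}

This is \cite[Conjecture 2.3]{BBMT} for $\omega=\sqrt3\,aL$ and $B=bL$; the slope
$\nu_{\omega,B}$ used there equals $\nu/(\sqrt3\,a)$. As in the proof in \cite{BBMT}, the
class $\omega$ is allowed to be a real multiple of $L$.

We will apply the conjecture to objects $E\ne0$ with the following property:
\begin{equation}\label{eq:star}\tag{$*$}
N(E)=0,\text{ and every subobject }0\ne A\subset E\text{ has }\delta(A)>0
\text{ and }N(A)\le0.
\end{equation}
Such an object has $\nu(E)=0$, and it is tilt-semistable because
$\nu(A)\le0\le\nu(E/A)$.

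Two classical results will be used to check \eqref{eq:star}. The Bogomolov-Gieseker
inequality \cite[Theorem 7.3.1]{HL} states that $2\rk(G)\,L.\ch_2(G)\le L.\ch_1(G)^2$ for a
$\mu$-semistable torsion-free sheaf $G$; it is unchanged if $\ch$ is replaced by $\ch^b$.
The Hodge index theorem states that $d\,(L.D^2)\le(L^2.D)^2$ for every $\Q$-divisor $D$.

\begin{Lem}\label{lem:Bog}
If $G$ is a torsion-free sheaf whose slopes lie in $[b-a,b+a]$, then $N(G)\le0$.
\end{Lem}

\begin{proof}
By additivity we may assume that $G$ is $\mu$-semistable, of rank $r>0$. The two
inequalities above give $L.\ch_2^b(G)\le\delta(G)^2/(2rd)$. Since
$\delta(G)=rd\,(\mu(G)-b)$, we get
$N(G)\le\frac{rd}2\bigl((\mu(G)-b)^2-a^2\bigr)\le0$.
\end{proof}

\section{Reduction to curves}\label{sec:curves}

Throughout this section we assume (A) and (B$'$), and we set
\[
\eps=\frac{7\alpha}{d},\qquad
\lambda=\frac d2\,\eps(1-\eps)=\frac{7\alpha}2(1-\eps).
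\]
Assumption (A) gives
\begin{equation}\label{eq:constants}
0<\eps<\tfrac17\qquad\text{and}\qquad 3\alpha<\lambda<\tfrac72\alpha,
\end{equation}
and Assumption (B$'$) says that
\begin{equation}\label{eq:gap}
\mu(\OO_X(D))\ge\eps\quad\text{for every effective divisor }D\ne0.
\end{equation}

\subsection{Subobjects of $L$ and of $\OO_X[1]$}\label{subsec:sub}

The next two lemmas do not depend on the conjecture.

\begin{Lem}\label{lem:subL}
Let $0\le b\le\frac57$, and let $A\ne0$ be a subobject of $L$ in $\BB_b$. Then $A$ is a
torsion-free sheaf with $\delta(A)>0$. Either its slopes lie in $(b,1-\eps]$, or it is a
subsheaf $L\otimes I_W\subset L$ with $\dim W\le1$.
\end{Lem}

\begin{proof}
The cohomology sequence shows that $H^{-1}(A)=0$, and that the kernel of the map of sheaves
$A\to L$ is $P=H^{-1}(L/A)\in\FF_b$. So $A$ is a torsion-free sheaf in $\TT_b$; in
particular, its slopes exceed $b$ and $\delta(A)>0$.

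Suppose that $A$ has a subsheaf $U$, of rank $r$, with $\mu(U)>1-\eps>\frac67$. Then
$U\not\subset P$. Thus $U$ is an extension of a non-zero subsheaf of $L$ by
$U\cap P\in\FF_b$, and
\[
r\mu(U)\le1+(r-1)b.
\]
For $r\ge2$ this would give $\mu(U)\le\frac{1+b}2\le\frac67$. Hence $r=1$, and $U$ maps
isomorphically onto a subsheaf $L(-D)\otimes I_V\subset L$, with $D$ effective and
$\dim V\le1$. By \eqref{eq:gap}, $D=0$. Therefore $P$ embeds in the sheaf $A/U$, with
cokernel supported on $V$. If $P$ were non-zero, we would get $b\ge\mu(P)=\mu(A/U)>b$. So
$P=0$ and $L\otimes I_V\subset A\subset L$.
\end{proof}

\begin{Lem}\label{lem:subO}
Let $b=\frac12$, and let $A\ne0$ be a subobject of $\OO_X[1]$ in $\BB_b$. Then the quotient
is $G[1]$, where $G$ is a torsion-free sheaf, possibly zero, whose slopes lie in
$[\eps,\frac12]$. Moreover, $\delta(A)>0$.
\end{Lem}

\begin{proof}
The cohomology sequence shows that the quotient is $G[1]$ with $G\in\FF_b$, and it reads
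\[
0\to H^{-1}(A)\to\OO_X\to G\to H^0(A)\to0.
\]
Suppose that $G$ has a torsion-free quotient $U$, of rank $r$, with $\mu(U)<\eps$. Let
$s\colon\OO_X\to U$ be the induced map. Its cokernel is a quotient of $H^0(A)$, so it lies
in $\TT_b$. As $U\notin\TT_b$, we have $s\ne0$. Thus $\cok s$ has rank $r-1$ and the same
first Chern class as $U$, and
\[
r\mu(U)\ge\tfrac12(r-1).
\]
For $r\ge2$ this would give $\mu(U)\ge\frac14>\eps$. Hence $r=1$ and
$U=\OO_X(D)\otimes I_V$, where $D$ is the divisor of zeros of $s$ and $\dim V\le1$. By
\eqref{eq:gap}, $D=0$, so $s$ is an isomorphism and $\OO_X\to G$ is a split injection. Then
$H^{-1}(A)=0$, and $H^0(A)$ is a direct summand of $G$, so it lies in $\TT_b\cap\FF_b=0$.
This contradicts $A\ne0$, and proves the claim about the slopes of $G$.

If $\delta(A)=0$, then $\delta$ vanishes on both $H^{-1}(A)[1]$ and $H^0(A)$. So the
subsheaf $H^{-1}(A)\subset\OO_X$ is zero, and $H^0(A)$ is supported in dimension at most
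one. Then $G$ has rank one and slope $0$, which we have just excluded.
\end{proof}

\subsection{Destabilizing the extension}\label{subsec:ext}

The first application of the conjecture produces the curve.

\begin{Prop}\label{prop:curve}
Assume Conjecture \ref{con:BG}. Let $Z\subset X$ be a zero-dimensional subscheme of length
$\alpha$ with $H^1(X,K_X\otimes L\otimes I_Z)\ne0$. Then $Z$ is contained in a
one-dimensional subscheme $W$ such that
\[
L.W<\lambda\qquad\text{and}\qquad H^1(X,K_X\otimes L\otimes I_Z/I_W)\ne0.
\]
\end{Prop}

\begin{proof}
Take $b=\frac12$ and $a=\frac12-\eps$. Then $[b-a,b+a]=[\eps,1-\eps]$, and
\[
N(\OO_X)=\frac d8-\frac{a^2d}2=\lambda,\qquad
N(L\otimes I_W)=\lambda-L.W\quad\text{whenever }\dim W\le1.
\]
By Serre duality there is a class $0\ne\xi\in\Ext^2(L\otimes I_Z,\OO_X)$. It defines an
exact sequence
\[
0\to\OO_X[1]\to E\to L\otimes I_Z\to0
\]
in $\BB_b$, with $\ch^b(E)=\bigl(0,L,0,\frac d{24}-\alpha\bigr)$. Thus $N(E)=0$, and by
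\eqref{eq:constants}
\[
\ch_3^b(E)-\frac{a^2}6\,\delta(E)=\frac d{24}-\alpha-\frac{a^2d}6=\frac\lambda3-\alpha>0.
\]
So $E$ violates \eqref{eq:BG}, and \eqref{eq:star} must fail for some subobject
$0\ne A\subset E$.

Let $A'\subset\OO_X[1]$ be the kernel, and $A''\subset L\otimes I_Z\subset L$ the image, of
the map $A\to L\otimes I_Z$ in $\BB_b$. By Lemmas \ref{lem:subL} and \ref{lem:subO} we have
$\delta(A)=\delta(A')+\delta(A'')>0$. The failure of \eqref{eq:star} therefore means that
\[
N(A')+N(A'')>0.
\]
Combining the same two lemmas with Lemma \ref{lem:Bog}, we find:
\begin{itemize}
\item either $A'=0$, or $\OO_X[1]/A'=G[1]$ and $N(A')=N(G)-\lambda\le-\lambda$;
\item either $N(A'')\le0$, or $A''=L\otimes I_W$ with $\dim W\le1$ and
$N(A'')=\lambda-L.W\le\lambda$.
\end{itemize}
The sum can be positive only if $A'=0$ and $A''=L\otimes I_W$ with $L.W<\lambda$.

Hence $W\supset Z$, and the inclusion $L\otimes I_W\subset L\otimes I_Z$ lifts to $E$. In
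other words, $\xi$ restricts to zero on $L\otimes I_W$, so it comes from a non-zero element
of
\[
\Ext^2(L\otimes I_Z/I_W,\OO_X)\cong H^1(X,K_X\otimes L\otimes I_Z/I_W)^\vee.
\]
In particular $I_Z/I_W$ does not have finite length, and $\dim W=1$.
\end{proof}

\subsection{The genus of curves of small degree}\label{subsec:genus}

For the second application, we choose the parameters so that $N(L\otimes I_C)=0$, while
keeping $b+a=1-\eps$.

\begin{Prop}\label{prop:genus}
Assume Conjecture \ref{con:BG}. If $C\subset X$ is an integral curve of arithmetic genus
$g$ with $2\alpha\le L.C<\lambda$, then
\[
2g-2-K_X.C<\tfrac23\,L.C.
\]
\end{Prop}

\begin{proof}
Put $c=L.C$ and
\[
u=\frac c{7\alpha}+\frac\eps2,\qquad b=1-u,\qquad a=u-\eps.
\]
The bounds on $c$ give $\frac27<u<\frac12$; hence $a>0$ and $\frac12<b<\frac57$. We have
$u^2-a^2=\eps(2u-\eps)=2c/d$. As $\ch^b(L\otimes I_W)=e^{uL}\ch(I_W)$, it follows that
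\[
N(L\otimes I_W)=\tfrac d2(u^2-a^2)-L.W=c-L.W\quad\text{whenever }\dim W\le1.
\]
In particular $N(L\otimes I_C)=0$.

A non-zero subobject $A$ of $L\otimes I_C$ is also a subobject of $L$, so Lemma
\ref{lem:subL} applies to it, and $\delta(A)>0$. If the slopes of $A$ lie in
$(b,1-\eps]=(b,b+a]$, then $N(A)\le0$ by Lemma \ref{lem:Bog}. Otherwise $A=L\otimes I_W$
with $W\supset C$, and again $N(A)=c-L.W\le0$. Thus $L\otimes I_C$ satisfies
\eqref{eq:star}, and \eqref{eq:BG} gives
\[
\frac{u^3d}6-uc+\ch_3(I_C)\ \le\ \frac{a^2}6\,ud\ =\ \frac{u^3d}6-\frac{uc}3.
\]
Therefore $\ch_3(I_C)\le\frac23uc<\frac c3$. Finally, Hirzebruch-Riemann-Roch for $\OO_C$
reads $1-g=-\ch_3(I_C)-\frac12K_X.C$, that is, $2\ch_3(I_C)=2g-2-K_X.C$.
\end{proof}

\section{The Reider-type theorem}\label{sec:main}

It remains to compare the genus bound with Riemann-Roch on the curve.

\begin{Thm}\label{thm:main}
Suppose that $(X,L)$ satisfies Conjecture \ref{con:BG}. Let $\alpha$ be a positive integer
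for which \textup{(A)}, \textup{(C)}, and one of \textup{(B)} and \textup{(B$'$)} hold.
Then $H^1(X,K_X\otimes L\otimes I_Z)=0$ for every zero-dimensional subscheme $Z\subset X$
of length $\alpha$.
\end{Thm}

\begin{proof}
First, (A) and (B) imply (B$'$). Indeed, a surface $S$ has $L^2.S>0$. If $L.S^2<\alpha$,
then (B) applies to it; otherwise the Hodge index theorem gives
$(L^2.S)^2\ge d\alpha>49\alpha^2$. So we may use the results of Section \ref{sec:curves}.

Suppose that $H^1(X,K_X\otimes L\otimes I_Z)\ne0$, and let $W$ be given by Proposition
\ref{prop:curve}. We have $L.W<\lambda<4\alpha$, while by (C) every curve has degree at
least $2\alpha$. So the cycle of $W$ is a single integral curve $C$ with multiplicity one,
and $2\alpha\le L.C<\lambda$. The composition
\[
I_Z/I_W\hookrightarrow\OO_W\twoheadrightarrow\OO_C
\]
therefore has a kernel of finite length. Its image is the ideal $J$ of $Z\cap C$ in $C$,
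which has colength at most $\alpha$. Hence the sheaf $F=K_X\otimes L\otimes J$ satisfies
\[
H^1(C,F)\cong H^1(X,K_X\otimes L\otimes I_Z/I_W)\ne0.
\]
By Serre duality on $C$, there is a non-zero map from $F$ to the dualizing sheaf
$\omega_C$. Both sheaves are torsion-free of rank one on $C$, so this map is injective with
cokernel of finite length. If $g$ is the arithmetic genus of $C$, we obtain
\[
1-g+K_X.C+L.C-\alpha\ \le\ \chi(F)\ \le\ \chi(\omega_C)=g-1.
\]
Together with Proposition \ref{prop:genus}, this yields
\begin{equation}\label{eq:final}
L.C-\alpha\ \le\ 2g-2-K_X.C\ <\ \tfrac23\,L.C.
\end{equation}
Thus $L.C<3\alpha$, which contradicts (C).
\end{proof}

To reach \eqref{eq:final}, we needed only the bound $2\alpha$ in place of (C). This gives
the numerical part of \cite[Proposition 4.2]{BBMT} with no further work.

\begin{Prop}\label{prop:five}
Suppose that $M$ is ample and that $(X,M)$ satisfies Conjecture \ref{con:BG}. If
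$K_X\otimes M^{\otimes5}$ is not very ample, then $X$ contains an integral curve $C$, of
arithmetic genus $g$, with $M.C=1$ and $K_X.C=2g-5$. In particular,
$K_X\otimes M^{\otimes5}$ is very ample if $K_X$ has even degree on every curve.
\end{Prop}

\begin{proof}
Take $L=M^{\otimes5}$ and $\alpha=2$. Then (A) and (B$'$) hold, and every curve has
$L$-degree at least $5>2\alpha$. If $K_X\otimes L$ is not very ample, then
$H^1(X,K_X\otimes L\otimes I_Z)\ne0$ for some $Z$ of length two, so there is an integral
curve $C$ satisfying \eqref{eq:final}. It has $L.C<6$, and hence $M.C=1$. Now
\eqref{eq:final} reads $3\le2g-2-K_X.C<\frac{10}3$.
\end{proof}

\begin{thebibliography}{BBMT14}

\bibitem[AB11]{AB}
D.~Arcara and A.~Bertram,
\emph{Reider's theorem and Thaddeus pairs revisited},
in: Grassmannians, moduli spaces and vector bundles, Clay Math. Proc. 14, Amer. Math. Soc.,
2011, 51--68. arXiv:0904.3500.

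\bibitem[BBMT14]{BBMT}
A.~Bayer, A.~Bertram, E.~Macr\`i and Y.~Toda,
\emph{Bridgeland stability conditions on threefolds II: An application to Fujita's
conjecture}, J. Algebraic Geom. 23 (2014), 693--710. arXiv:1106.3430.

\bibitem[BMS16]{BMS}
A.~Bayer, E.~Macr\`i and P.~Stellari,
\emph{The space of stability conditions on abelian threefolds, and on some Calabi-Yau
threefolds}, Invent. Math. 206 (2016), 869--933. arXiv:1410.1585.

\bibitem[BMT14]{BMT}
A.~Bayer, E.~Macr\`i and Y.~Toda,
\emph{Bridgeland stability conditions on threefolds I: Bogomolov-Gieseker type
inequalities}, J. Algebraic Geom. 23 (2014), 117--163.

\bibitem[EL93]{EL}
L.~Ein and R.~Lazarsfeld,
\emph{Global generation of pluricanonical and adjoint linear series on smooth projective
threefolds}, J. Amer. Math. Soc. 6 (1993), 875--903.

\bibitem[FT19]{FT}
S.~Feyzbakhsh and R.~P.~Thomas,
\emph{An application of wall-crossing to Noether-Lefschetz loci}, arXiv:1912.01644.

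\bibitem[Fuj93]{Fujita}
T.~Fujita,
\emph{Remarks on Ein-Lazarsfeld criterion of spannedness of adjoint bundles of polarized
threefolds}, arXiv:alg-geom/9311013.

\bibitem[HRS96]{HRS}
D.~Happel, I.~Reiten and S.~Smal\o,
\emph{Tilting in abelian categories and quasitilted algebras},
Mem. Amer. Math. Soc. 120 (1996), no.~575.

\bibitem[HL10]{HL}
D.~Huybrechts and M.~Lehn,
\emph{The geometry of moduli spaces of sheaves}, second edition, Cambridge University
Press, 2010.

\bibitem[Li19]{Li}
C.~Li,
\emph{Stability conditions on Fano threefolds of Picard number one},
J. Eur. Math. Soc. 21 (2019), 709--726.

\bibitem[Mac14]{Macri}
E.~Macr\`i,
\emph{A generalized Bogomolov-Gieseker inequality for the three-dimensional projective
space}, Algebra Number Theory 8 (2014), 173--190. arXiv:1207.4980.

\bibitem[MS18]{MS}
E.~Macr\`i and B.~Schmidt,
\emph{Derived categories and the genus of space curves}, arXiv:1801.02709.

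\bibitem[Ope26]{OpenAI}
OpenAI,
\emph{Fujita's freeness conjecture}, preprint, September 2026,
\texttt{github.com/openai/math}.

\bibitem[Rei88]{Reider}
I.~Reider,
\emph{Vector bundles of rank 2 and linear systems on algebraic surfaces},
Ann. of Math. 127 (1988), 309--316.

\bibitem[Sch17]{Schmidt}
B.~Schmidt,
\emph{Counterexample to the generalized Bogomolov-Gieseker inequality for threefolds},
Int. Math. Res. Not. (2017), 2562--2566.

\bibitem[Sun16]{Sun}
H.~M.~Sun,
\emph{Tilt-stability, vanishing theorems and Bogomolov-Gieseker type inequalities},
arXiv:1609.03245.

\bibitem[Tod11]{Toda}
Y.~Toda,
\emph{Bogomolov-Gieseker type inequality and counting invariants}, arXiv:1112.3411.

\end{thebibliography}

\end{document}
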